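\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}

\begin{document}
\title{BCZ map is weakly mixing with the optimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The BCZ map of Boca, Cobeli and Zaharescu \cite{BCZ} generates the denominators of
Farey fractions. Athreya and Cheung \cite{AC} identified it with a return map of the
horocycle flow and deduced that it is ergodic.

Cheung and Quas \cite{CQ} proved that it is weakly mixing, and Artiles, Best and
Bordignon \cite{ABB} recently proved that it is mixing. Neither proof gives a rate.

We prove square root cancellation for the twisted ergodic sums of smooth functions,
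uniformly in the frequency. It follows that the first $N$ correlations have mean square
$O(N^{-1+\epsilon})$. Both exponents are best possible. We also deduce that the $n$th
correlation is $O(n^{-1/5+\epsilon})$ for every $n$.

We do not decide whether the $\epsilon$ can be removed, and we do not claim that
$1/5$ is sharp.
\end{abstract}

\maketitle

Let $X$ be the space of unimodular lattices in $\R^2$, with its invariant probability
measure $\mu$, and write
$$
h_t(x,y)=(x,y-tx),\quad n_s(x,y)=(x+sy,y),\quad g_j(x,y)=(2^jx,2^{-j}y).
$$
A lattice having a nonzero horizontal vector of length at most 1 has a unique basis
$(s,0)$, $(t,1/s)$ with $(s,t)$ in
$$
\Omega=\{(s,t)\colon 0<s,t\le 1,\ s+t>1\}.
$$
In these coordinates the first return map of the flow $h_t$ is the BCZ map
$$
\Phi(s,t)=\bigl(t,\,-s+\lfloor(1+s)/t\rfloor t\bigr),
$$
which preserves $dm=2\,ds\,dt$. By a \emph{test function} we mean a smooth function of
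mean zero with compact support in the interior of $\Omega$. Test functions are dense
among the functions of mean zero in $L^2(m)$.

\begin{thm}\label{thm:main}
For each test function $f$ and each $\epsilon>0$ there is a constant $C$ such that, for all
$N\ge1$,
\begin{equation}\label{eq:main}
\sup_{\theta\in\R}\Bigl\|\sum_{n=0}^{N-1}e^{2\pi in\theta}f\circ\Phi^n\Bigr\|_{2}
\le CN^{1/2+\epsilon}.
\end{equation}
Moreover, the spectral measure of $f$ gives mass at most $Cr^{1-\epsilon}$ to every arc of
length $r$, and for every $f_1\in L^2(m)$,
\begin{equation}\label{eq:wm}
\frac1N\sum_{n=0}^{N-1}|\langle f\circ\Phi^n,f_1\rangle|^2\le CN^{-1+\epsilon}\|f_1\|_2^2.
\end{equation}
\end{thm}

Weak mixing is the statement that the left side of \eqref{eq:wm} tends to 0. The exponents
cannot be improved for any $f\ne0$. Indeed, the square of the norm in \eqref{eq:main} has
average $N\|f\|_2^2$ over $\theta$, and in \eqref{eq:wm} one may take $f_1=f$.
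The next theorem gives a rate in the mixing theorem of \cite{ABB}.

\begin{thm}\label{thm:mix}
If $f$ and $f_1$ are test functions and $\epsilon>0$, then
$\langle f\circ\Phi^n,f_1\rangle=O(n^{-1/5+\epsilon})$.
\end{thm}

We take from \cite{CQ} the idea of varying the width of the section. This leaves the
return map unchanged up to conjugacy, while inserting one more return for each primitive
vector in a thin strip. We use this at all scales to prove an inequality of large sieve
type. The passage from twisted sums to spectral measures is standard (see \cite{BS}).

We first fix notation and state the results that we quote.
A vector $v=(x,y)$ with $x>0$ has \emph{mark} $x_v=x$ and \emph{time} $t_v=y/x$.
If $v$ is primitive in $\Lambda\in X$, let $\alpha_v\in\R/\Z$ be $x'/x$, where
$v'=(x',y')\in\Lambda$ and $\det(v,v')=1$. The primitive vectors with mark at most 1 are the
\emph{visits}. Listed in order of time, they follow an orbit of $\Phi$. The value of a test
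function $f$ at a visit is $F(v)=F(x_v,\alpha_v)$, where $F(s,t/s)=f(s,t)$ defines a smooth
function of compact support in $(0,1)\times\R/\Z$, which we extend by zero.

By Siegel's formula, the triples $(t_v,x_v,\alpha_v)$ have intensity
$6\pi^{-2}x\,dt\,dx\,d\alpha$ under $\mu$. Thus visits occur at rate $c=3/\pi^2$, with
distribution $m$. Primitive vectors with marks at most $\sigma$ have times at least
$\sigma^{-2}$ apart. In particular, the law of the first visit after time 0 is at least $cm$.
Let $Y(\Lambda)\ge1$ be the reciprocal of the least supremum norm of a nonzero vector of
$\Lambda$, so that $\mu(Y>y)\ll y^{-2}$.

\begin{enumerate}
\item[(F1)] The number of primitive vectors in a Borel set of area $V\ge1$ has variance
$O_\epsilon(V^{1+\epsilon})$ under $\mu$ \cite{Sc}.

\item[(F2)] For an integer $Q\ge1$, let $X_Q$ be the space of pairs $(\Delta,\xi)$ with
$\Delta\in X$ and $\xi\in\R^2/Q\Delta$, with its natural probability measure $\nu$.
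If $\varphi,\psi\in L^2(\nu)$ have mean zero and are eigenvectors of $SO(2)$, then
$$
|\langle\varphi\circ g,\psi\rangle|\ll\|g\|^{-1}\log(2\|g\|)\,\|\varphi\|_2\|\psi\|_2
\qquad(g\in SL_2(\R)),
$$
with an absolute constant. This is the bound of \cite{CHH} for tempered representations.
It applies because the modular surface has no exceptional eigenvalue, and because Fourier
expansion in $\xi$ splits $L^2(X_Q)\ominus L^2(X)$ into representations induced from cyclic
groups.

\item[(F3)] If $\varphi$ is smooth on $X$, has mean zero and is supported in a fixed compact
set, then for all $\Lambda$ and all real $j\ge0$,
$$
\Bigl|\int_0^{4^j}\varphi(h_t\Lambda)\,dt\Bigr|\ll\|\varphi\|_{C^4}(j+1)^3\,2^j\,Y(g_j\Lambda).
$$
This is \cite[Theorem 1]{St} for the modular group.
\end{enumerate}

Throughout, $z=e^{2\pi i\theta}$, and $\vartheta$ is the distance from $\theta$ to $\Z$.
For a complex measure $\beta$ and an interval $I$, put $\|\beta\|_I=\sup|\beta(I')|$, the
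supremum being over subintervals $I'$ of $I$. Summation by parts shows that multiplication by
a step function $\psi$ has norm at most $\sup|\psi|+\operatorname{Var}_I\psi$.

Given an interval $\Sigma$, call a set of primitive vectors with positive marks
\emph{$\Sigma$-admissible} if it contains all those with mark to the left of $\Sigma$ and none
with mark to the right of it. With $\beta=\sum_vF(v)\delta_{t_v}$, define
$$
\cM(\Sigma,I)=\sup\|z^{N'}\beta\|_I,
$$
where $N'(t)$ is the number of vectors with time in $[0,t)$ in a $\Sigma$-admissible set, and
the supremum is over these sets. Both theorems come from the following lemma.

\begin{lem}\label{lem:max}
Fix a test function $f$, $C_0\ge1$ and $\epsilon>0$, and let
$$
\Psi_T=\cM\bigl([1-C_0/T,1+C_0/T],[0,T)\bigr).
$$
Then $\int\Psi_T^2\,d\mu\ll T^{1+\epsilon}$, uniformly in $T\ge1$ and $\theta$.
\end{lem}

We deduce the theorems first.

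\begin{proof}[Proof of Theorem \ref{thm:main}]
By (F1), the twisted sum over the first $N$ visits differs from the sum over the visits with
time in $[0,N/c)$ by $O(N^{1/2+\epsilon})$ in $L^2(\mu)$. The latter sum is at most
$\Psi_{N/c}$ in modulus. As the law of the first visit is at least $cm$, we obtain
\eqref{eq:main}.

The Dirichlet kernel has modulus $\gg N$ on an arc of length $1/N$. So by \eqref{eq:main} the
spectral measure $\sigma_f$ gives each such arc mass $O(N^{-1+2\epsilon})$. Divide the circle
into $N$ of these arcs. For $p(z)=\sum_{n<N}c_nz^n$, the classical large sieve inequality
bounds the sum of the maxima of $|p|^2$ on the arcs by $O(N\sum|c_n|^2)$. Hence
$$
\Bigl\|\sum_{n<N}c_nf\circ\Phi^n\Bigr\|_2^2=\int|p|^2\,d\sigma_f\ll N^{2\epsilon}\sum|c_n|^2,
$$
and \eqref{eq:wm} follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mix}]
Let $n$ be large, $W=n^{2/5}$ and $I_q=[qW,(q+1)W)$. For $1\le\sigma\le1+1/W$, a
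\emph{$\sigma$-visit} is a primitive vector with mark less than $\sigma$. Let $N_\sigma(t)$
count those with time in $[0,t)$. After the lattice is rescaled by
$\operatorname{diag}(1/\sigma,\sigma)$, they follow an orbit of $\Phi$. Call $(v,w)$ a
\emph{pair} if $v$ is a $\sigma$-visit with $t_v\in I_0$ and $w$ is the $n$th $\sigma$-visit
after it. Writing $\E$ for the integral against $\mu$, we have
\begin{equation}\label{eq:pairs}
c\,\langle f\circ\Phi^n,f_1\rangle
=\E\int_1^{1+1/W}\sum_{\text{pairs}}\overline{F_1(v)}F(w)\,d\sigma+O(1/W).
\end{equation}

Let $\Sigma_q$ be the set of $\sigma$ for which some pair has $t_w\in I_q$. Each $I_q$ holds at
most $2W$ $\sigma$-visits, so $|N_\sigma(qW)-n|\le2W$ on $\Sigma_q$. Fix a large constant $C$.
Remove $\sigma$ from $\Sigma_q$, together with the corresponding pairs, in the following cases:
\begin{enumerate}
\item[(a)] $|cqW-n|>Cn/W$;
\item[(b)] $\sigma$ lies in more than $C$ of the original sets $\Sigma_q$;
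\item[(c)] at most $4W$ primitive vectors have time in $[0,n)$ and mark in
$[\sigma,\sigma+CW/n)$;
\item[(d)] a primitive vector with time in $I_0\cup I_q$ has mark within $CW/n$ of $\sigma$.
\end{enumerate}

We estimate the loss for fixed $\sigma$. In case (a), $N_\sigma$ deviates from its mean by
$\gg n/W$ at one of the times $(n\pm Cn/W)/c$. By (F1) this has probability
$O(W^2n^{-1+\epsilon})$, and (c) has probability $O(W^{-1+\epsilon})$. For the other cases we
use that both $v$ and $w$ are distributed according to $m$. In case (b), the $O(W)$ returns
nearest to $w$ take time at least $(C-2)W$, an event of $m$-measure $O(W^{-1+\epsilon})$ by
(F1). The vectors in (d) occur at rate $O(W/n)$, and each is within time $W$ of $O(W)$ visits,
so they affect a proportion $O(W^2/n)$ of the pairs. Altogether \eqref{eq:pairs} changes by
$O(n^{-1/5+\epsilon})$.

Now $O(n/W^2)$ values of $q$ remain, and they satisfy $n\le qW\ll n$. By (c), $\Sigma_q$ has
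diameter at most $CW/n$. By (d), the $\sigma$-visits in $I_0\cup I_q$ are then the same for all
$\sigma\in\Sigma_q$. Detect the condition $N_\sigma(t_w)-N_\sigma(t_v)=n$ by an integral over
$\theta$. This bounds what is left of \eqref{eq:pairs} by
\begin{equation}\label{eq:triple}
\sum_q\int_0^1\E\bigl[\Psi^1_W\cdot(\Psi_W\circ h_{qW})\cdot\Gamma_q\bigr]\,d\theta,
\qquad\Gamma_q=\Bigl|\int_{\Sigma_q}z^{N_\sigma(qW)}\,d\sigma\Bigr|,
\end{equation}
where $\Psi^1$ is formed from $f_1$. Clearly $\Gamma_q\ll W/n$. Let $\rho(\sigma)$ be the length,
capped at 1, of the gap containing $\sigma$ among the marks of primitive vectors with time in
$[0,n)$. Parseval's identity gives $\int\Gamma_q^2\,d\theta\le\int_{\Sigma_q}\rho$, and (F1)
gives $\E\rho(\sigma)\ll n^{-1+\epsilon}$. By (b) and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:Gamma}
\sum_q\|\Gamma_q\|_{L^2(d\mu\,d\theta)}\ll n^\epsilon W^{-3/2}.
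\end{equation}

Next we separate the two maximal functions. Fix $\theta$, and let $E_y=\{\Psi_W+1\ge y\}$ and
$E^1_y=\{\Psi^1_W+1\ge y\}$. Let $g=\operatorname{diag}(W^{3/4},W^{-3/4})$, and let $k$ be a
rotation through an angle at most $2W^{-1/2}$. On vectors with time $O(W)$, the matrix $g^{-1}kg$
multiplies marks by $1+O(1/W)$ and moves times by $O(W)$, preserving their order. On the
support of $F$ it moves $\alpha_v$ by $O(W^{-2})$. So Lemma \ref{lem:max}, with a larger $C_0$ and
a longer time interval, shows that the union of the sets $kgE_y$ has measure
$O(W^{1+\epsilon}y^{-2})$.

Smoothing along rotations gives a function $\mathbf 1_{gE_y}\le\varphi\le1$, supported in this
union, with angular derivative $O(W^{1/2})$. The $L^2$ norms of its $SO(2)$-components
therefore sum to $O(W^{1/4}W^{(1+\epsilon)/2}/y)$. Since $gh_tg^{-1}=h_{t/W^{3/2}}$, (F2) yields
$$
\mu(E^1_{y_1}\cap h_{-qW}E_y)\ll p^2+p\,\frac{W^2}n\log n,
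\qquad p=\frac{W^{1+\epsilon}}{yy_1}.
$$
Integrate $\Gamma_q$ over this set, using the Cauchy--Schwarz inequality if $p\ge W^2/n$ and
the bound $\Gamma_q\ll W/n$ otherwise. The result is
$O\bigl(p(\|\Gamma_q\|_{L^2(\mu)}+W^3/n^2)\log n\bigr)$. Multiply by $yy_1$, sum over dyadic
$1\le y,y_1\ll W$, and use \eqref{eq:Gamma}. We find that \eqref{eq:triple} is
$O(n^{2\epsilon}(W^{-1/2}+W^2/n))=O(n^{-1/5+2\epsilon})$.
\end{proof}

The rest of the paper proves Lemma \ref{lem:max}, and we begin with an outline. We average over
the width $\sigma\in[1,2)$ of the section. The sums over long time intervals are then obtained
from those over short ones by a product of local operators, as in the butterfly factorization
of oscillatory integrals \cite{CDY}. We must show that these products grow subexponentially.

We first replace the primitive vectors by the vectors with no prime divisor up to $P$. For this
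periodic set, most local operators behave like random matrices. The spectral gap limits how
often the other operators occur, and interpolation turns a growth exponent $\gamma$ into
roughly $\gamma/(1+\gamma)$. Weighing the norm of typical words against the number of atypical
ones is familiar from \cite{An}. The large primes are restored by a counting argument.

We use two parameters, $A=4^{j_A}$ with $j_A\ge0$ an integer, and $Y_0$, subject to
$$
A\vartheta\le1,\qquad4\le Y_0\le4\sqrt A.
$$
From now on $C$ and implied constants are absolute unless we say otherwise.

Our bounds depend on a lattice, and we measure them with a norm weighted by a height function,
as in \cite{EMM}. Put $u=\max(1,Y/Y_0)$. For $\phi\colon X\to[0,\infty)$ and an integer
$\ell\ge0$, let
$$
[\phi]_\ell=\sup_{\Delta\in X}\frac1{4^\ell u(\Delta)}\sum_J\ \sup_{s\in J}\
\phi(n_s\Delta)\,u(g_\ell n_s\Delta),
$$
where $J$ runs over the dyadic intervals of length $4^{-\ell}$ in $[0,1)$. This quantity is
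monotone and subadditive in $\phi$, and satisfies H\"older's inequality. Since
$g_\ell n_s=n_{4^\ell s}g_\ell$, it also satisfies
\begin{equation}\label{eq:submult}
[\phi\cdot(\psi\circ g_\ell)]_{\ell+\ell'}\le[\phi]_\ell\,[\psi]_{\ell'}.
\end{equation}

An integer $j$ is \emph{low} for $\Delta$ if $Y(g_j\Delta)\le Y_0$, and \emph{high} otherwise. A
\emph{run} is an interval with integer endpoints all of whose integers are high. Let
$\log_2\chi_\ell(\Delta)$ be the largest total length of at most three disjoint runs in
$[0,\ell]$. The function $j\mapsto\log_2Y(g_j\Delta)$ is 1-Lipschitz. So if $a\le b$ are low and
$Y_*$ is the maximum of $Y(g_j\Delta)$ on $[a,b]$, then
\begin{equation}\label{eq:run}
(1+Y_*/Y_0)^2\ll2^{\text{length of the longest run in }[a,b]},
\end{equation}
where the length is 0 if there is no run.

\begin{lem}\label{lem:chi}
We have $[1]_\ell\le[\chi_\ell]_\ell\ll(\ell+1)^{13}$.
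\end{lem}

\begin{proof}
For every vector $v\ne0$, direct integration gives
$$
\int_0^1\|g_\ell n_sv\|^{-1}\,ds\ll(\ell+1)2^{-\ell}\|v\|^{-1},
$$
and the integrand varies by a bounded factor on each $J$. A shortest vector of
$g_\ell n_s\Delta$ comes from a primitive $v\in\Delta$ with $\|v\|\le2^{\ell+1}$. The sum of
$\|v\|^{-1}$ over these is $O(Y(\Delta)+2^\ell)$. Hence $[1]_\ell\ll\ell+1$.

If $[0,\ell]$ is a run for $n_s\Delta$, then one vector is shortest throughout, and it comes from
the shortest vector of $\Delta$. So $2^\ell$ times the indicator of this event also has norm
$O(\ell+1)$. Now sum over the endpoints of the three runs and use \eqref{eq:submult}.
\end{proof}

We draw a vector $v$ as the point $(x_v,t_v)$. For $j_A\le a\le b$, a \emph{block of type}
$(a,b)$ is a product $\Sigma\times I\subset[1,2)\times\R$ of half-open dyadic intervals with
$|\Sigma|=\sqrt A\,2^{-a}$ and $|I|=\sqrt A\,2^b$. A block of type $(j,j)$ is a \emph{tile of
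level} $j$.

A \emph{frame of length} $L$ consists of a lattice $\Lambda$, a block $R$ of some type
$(j_0,j_0+L)$, and a number $t_*$ such that $|t-t_*|\le4^{j_0}$ on $R$. Its \emph{base} is $j_0$
and its \emph{shape} is $\Delta=g_{j_0}h_{t_*}\Lambda$. Within a frame we count levels from
$j_0$, and `low' refers to $\Delta$. A block of type $(a,b)$ in $R$ is then a frame of shape
$g_a\Delta$, with the same $\Lambda$ and $t_*$.

The map $\pi(\sigma,t)=g_{j_0}(\sigma,\sigma(t-t_*))$ takes the points $(x_v,t_v)$ to points of
$\Delta$. It takes rectangles to convex sets and has Jacobian $\sigma$. Differentiating, we
see that for real $j\ge0$,
\begin{equation}\label{eq:bilip}
g_j\pi g_{-j_0-j}\text{ is bi-Lipschitz on }g_{j_0+j}R,\text{ with an absolute constant.}
\end{equation}
In particular, a tile of low level contains $O(A+\sqrt A\,Y_0)=O(A)$ lattice points.

For $P\le\infty$, let $\cV_P$ be the set of lattice vectors divisible by no prime $p\le P$. Let
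$\mathcal H_j$ be the $\ell^2$ sum, over the tiles $\Sigma\times I$ of level $j$ in the frame, of
the spaces of measures on $I$ with norm $\|\cdot\|_I$. We only consider operators
$G\colon\mathcal H_a\to\mathcal H_b$, $a\le b$, whose matrix entries vanish between disjoint
tiles. Such an operator is a direct sum over the blocks of type $(a,b)$, each summand being a
square matrix of order $2^{b-a}$.

For $\omega\in R$, write $G(\omega)$ for the entry between the two tiles containing $\omega$.
Then $(G'G)(\omega)=G'(\omega)G(\omega)$. The quantity $\kappa(G)=4^{a-b}\|G\|^2$ is
submultiplicative, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:HS}
\kappa(G)\le\max_{R'}\frac1{|R'|}\int_{R'}\|G(\omega)\|^2\,d\omega,
\end{equation}
where $R'$ runs over the blocks of type $(a,b)$.

The basic operator is $K_{a,b}$. Its entry from $\Sigma\times I$ to $\Sigma'\times I'$ multiplies
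a measure on $I$ by the function
$$
t\mapsto z^{\#\left(\cV_P\cap[\min\Sigma,\min\Sigma')\times[\min I',t)\right)}
$$
and extends it by zero to $I'$. If $a$ is low, the entries have norm $O(1+A\vartheta)=O(1)$. For
$a\le j\le b$ we have $K_{a,b}=K_{j,b}DK_{a,j}$, where $D$ multiplies the measure on each tile
of level $j$ by a power of $z$.

Let $\ell\le L$ be powers of two. In each interval $[q\ell,(q+1)\ell)\subset[0,L)$ that contains
a low integer, take the first and last ones. This gives intervals
$[a_1,b_1],\dots,[a_k,b_k]$, called \emph{cores}. The blocks of these types are \emph{core
blocks}. An \emph{$(\ell,P,L)$-circuit} is an operator
$$
G=D_kK_{a_k,b_k}D_{k-1}\cdots D_1K_{a_1,b_1}D_0\colon\mathcal H_{a_1}\to\mathcal H_{b_k},
$$
where the $D_i$ are arbitrary operators whose entries have norm at most 1. Thus
$\kappa(D_i)\le1$. Let $\kappa_{\ell,P,L}(\Delta)$ be the supremum of $\kappa(G)$ over all such
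circuits in all frames of length $L$ and shape $\Delta$. If there is no core, let it be 1. The
growth exponent is
$$
\gamma(\ell,P,L)=L^{-1}\log_2^+\bigl[2^L\kappa_{\ell,P,L}\bigr]_L.
$$

We also need a weighted version. Let $\ell_0\le L_0\le L$ be powers of two. Suppose that some of
the core blocks for the spacing $\ell_0$ are declared \emph{bad}, by a rule depending only on the
block, $\Lambda$ and $t_*$. Let $B(\omega)$ be the number of intervals $[qL_0,(q+1)L_0)$ that
contain a core for which $\omega$ lies in a bad block. For $w\in\mathbb C$ define
$G^w(\omega)=w^{B(\omega)}G(\omega)$. Using the operators $G^w$ with $|w|=r$ in place of $G$
defines $\kappa^r_{\ell,P,L}$ and $\gamma^r(\ell,P,L)$.

In what follows, $\lambda$ is a power of two exceeding an absolute constant,
$\ell\ge\lambda^2$ is a power of two, and
\begin{equation}\label{eq:params}
P=2^{\lambda\ell},\qquad L=\lambda^2\ell,\qquad\gamma_\lambda(\ell)=\gamma(\ell,P,L).
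\end{equation}
The proof rests on three claims.

\begin{claim}\label{claim:primes}
Let $\ell\le\ell'\le L'$ be powers of two with $\lambda L\le L'\le2^{\ell/\lambda}$, and let
$P\le P'\le2^{L'/\lambda}$. Then
$$
\gamma(\ell',P',L')\le\gamma(\ell,P,L)+C/\lambda.
$$
The same holds with $\gamma^r$ on both sides if $r\le1$. It also holds for $P'=\infty$, if on the
left we allow only frames with base at most $2^\ell$.
\end{claim}

\begin{claim}\label{claim:small}
For each $\lambda$ there are $\delta,\vartheta_0>0$ with the following property. If
$0<\vartheta<\vartheta_0$, $\frac14<A\vartheta\le1$ and $Y_0=\delta\sqrt A$, then
$\gamma_\lambda(\lambda^2)\le C/\lambda$.
\end{claim}

\begin{claim}\label{claim:fixed}
If $\theta\notin\Z$, $A=1$ and $Y_0=4$, then
$\liminf_{\ell\to\infty}\gamma_\lambda(\ell)\le C/\sqrt\lambda$.
\end{claim}

\begin{proof}[Proof of Lemma \ref{lem:max}, given the claims]
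Here implied constants may depend on $f$, $C_0$ and $\lambda$, while $C$ remains absolute. We may
assume that $T=2^J$ is large and, by continuity, that $\theta\notin\Z$.

Fix $\lambda$. When $A=1$ and $\ell$ is fixed, core blocks contain a bounded number of points. So
$\kappa_{\ell,P,L}(\Delta)$ is continuous in $\theta$, uniformly in $\Delta$, and
$\gamma_\lambda(\ell)$ is continuous in $\theta$. Apply Claim \ref{claim:fixed} and compactness
for $\vartheta\ge\vartheta_0$, and Claim \ref{claim:small} for $\vartheta<\vartheta_0$. For every
$\theta$ we get parameters with $Y_0\gg\sqrt A$, and an $\ell$ from a fixed finite set, such that
$\gamma_\lambda(\ell)\le C/\sqrt\lambda$.

Claim \ref{claim:primes} lets us replace $(\lambda,\ell)$ by $(2\lambda,\lambda^2\ell)$ at a cost
$C/\lambda$. Repeat this until we reach a pair $(\lambda_*,\ell_*)$ with $2^{\ell_*}\ge J$. The
costs form a geometric series. Then apply the case $P'=\infty$ with
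$\ell'=L'=\lambda_*^3\ell_*$. We have $\log_2J\le L'\le(\log_2J)^6$, so $2^{L'}=T^{o(1)}$. Writing
$\kappa_*=\kappa_{L',\infty,L'}$, for frames with base at most $J$, we obtain
\begin{equation}\label{eq:top}
[2^{L'}\kappa_*]_{L'}\le2^{CL'/\sqrt\lambda}.
\end{equation}
(There is at most one core here, so $\kappa_*$ is a supremum of the numbers $\kappa(K_{a,b})$ over
a Borel family. It is therefore $\mu$-measurable.)

We record an initial estimate. Let $\psi$ be a smooth bump function of integral 1. The function
$\sum_vF(v)\psi(t_v)$ on $X$ is smooth, has compact support and has mean zero. Its integral along
an orbit segment $I$ is $\beta(I)+O(1)$. By (F3), for $1\le|I|\le4^j$, any $t\in I$ and bounded
$\Sigma$,
\begin{equation}\label{eq:init}
\cM(\Sigma,I)\ll(1+\vartheta|I|)(j+1)^3\min\bigl(2^jY(g_jh_t\Lambda),4^j\bigr).
\end{equation}
If $T\le A2^{L'}$, this proves the lemma, on taking $4^j=T$. So assume that $T>A2^{L'}$.

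For a time interval $I$ of level $j$, let
$$
\cE(I)=\sum_\Sigma|\Sigma|\,\cM(\Sigma^+,I)^2,
$$
where $\Sigma\times I$ runs over the tiles of level $j$, and $\Sigma^+$ is the
$2C_0|\Sigma|$-neighbourhood of $\Sigma$. For $1\le\sigma<2$, the matrix
$\operatorname{diag}(1/\sigma,\sigma)$ preserves $\mu$, divides marks by $\sigma$ and multiplies
times by $\sigma^2$. Using a smooth cutoff in $\sigma$, we can write
$$
F(x/\sigma,\alpha)=\sum_{k\in\Z}e^{2\pi ik\sigma/4}F_k(x,\alpha)\qquad(1\le\sigma\le2).
$$
The $F_k$ have a common compact support in $(0,3)\times\R/\Z$, have mean zero for
$x\,dx\,d\alpha$, and decay rapidly in $C^4$. So $\|\Psi_T\|_2$ is at most the sum over $k$ of
$(\E\,\cE([0,T)))^{1/2}$, formed with $F_k$. It suffices to bound $\E\,\cE([0,T))$ for such a
function of $C^4$ norm 1, and \eqref{eq:init} holds for these.

If $I$ has level $b$ and $I'$ runs over its subintervals of level $a$, the Cauchy--Schwarz
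inequality gives $\cE(I)\le2^{b-a}\sum\cE(I')$. At a low level of a frame we can do better. There
$\Sigma^+\times I$ contains $O(A)$ lattice points, so
$$
\cM(\Sigma^+,I)\asymp\|z^{N_{\min\Sigma}}\beta\|_I,
$$
where, as before, $N_\sigma$ counts the primitive vectors with mark less than $\sigma$. The
operator $K_{a,b}$ for $\cV_\infty$ takes these measures at level $a$ to those at level $b$, up
to unimodular factors. Use this between the first and last low levels, and the Cauchy--Schwarz
bound elsewhere. For $j\ge j_A+L'$, $I\subset[0,T)$ of level $j+L'$ and every $t\in I$, we get
$$
\cE(I)\ll2^{L'}\kappa_*(g_jh_t\Lambda)\sum_{I'\subset I\text{ of level }j}\cE(I').
$$

Iterate this from the level $J-j_A$ of $[0,T)$ down to a level $j_1$ in $[j_A+L',j_A+2L')$, and
then apply \eqref{eq:init}. At each step the inequality holds with the infimum over $t\in I$, so
$$
\cE([0,T))\ll T^{o(1)}\sum_{I\text{ of level }j_1}
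\bigl(\min(AY^2,A^2)\,\phi\bigr)(g_{j_1}h_{\min I}\Lambda),
$$
where $\phi=\prod_q(2^{L'}\kappa_*\circ g_{qL'})$, with one factor for each step. By
\eqref{eq:submult} and \eqref{eq:top}, $\phi$ has norm at most $T^{C/\sqrt\lambda}$. Since $\mu$ is
invariant under $n_s$, and $Y$ changes by a bounded factor for $0\le s\le1$,
\begin{align*}
\int\min(AY^2,A^2)\,\phi\,d\mu&\ll T^{C/\sqrt\lambda}\int\min(AY^2,A^2)\,u\,d\mu\\
&\ll T^{C/\sqrt\lambda}A\log(2A).
\end{align*}
The sum has at most $T/A$ terms, so $\E\,\cE([0,T))\ll T^{1+C/\sqrt\lambda+o(1)}$. As $\lambda$ is
arbitrary, the lemma follows.
\end{proof}

We turn to the three claims.

\begin{proof}[Proof of Claim \ref{claim:primes}]
Factor each $K_{a,b}$ at the endpoints of the cores for the spacing $\ell$. This shows that an
$(\ell',P',L')$-circuit is $C^{L'/\ell}$ times an $(\ell,P',L')$-circuit. So we may assume
$\ell'=\ell$. Call the points of $\cV_P\setminus\cV_{P'}$ \emph{extra}.

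For each core $[a,b]$, fix a lattice basis $e,e'$ that is reduced in $g_a\Delta$, and put
$Y=Y(g_a\Delta)$. By \eqref{eq:bilip}, the lattice points of a block of type $(a,b)$ are covered
by $O((1+\sqrt A\,Y)(1+\sqrt A/Y))$ translates of $\{ie+i'e'\colon0\le i,i'<2^\ell\}$. This number
is at most $C_1A$ for an absolute constant $C_1\ge1$. Call the block \emph{heavy} if it contains
more than $2C_1AL'$ extra points, and \emph{light} otherwise. Call $v$ \emph{clustered} if at
least $L'$ of the points $v+ie+i'e'$ with $|i|,|i'|<2^\ell$ are extra. A heavy block contains at
least $A$ clustered points.

First consider a light block. Passing from $\cV_P$ to $\cV_{P'}$ multiplies the entries of
$K_{a,b}$ by a power of $z$. Removing the extra points in order of their marks, we write this
factor as
$$
1+\sum_v\mathbf 1_{\{x_v<\min\Sigma'\}}\psi_v(t),
\qquad\sup|\psi_v|+\operatorname{Var}\psi_v\ll\vartheta L',
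$$
with $O(AL')$ terms. So the restriction to light blocks of the operator for $\cV_{P'}$ has the
form $\sum c_iD_iK_{a,b}D_i'$, where $K_{a,b}$ is the operator for $\cV_P$, the $D_i$ and $D_i'$ are
diagonal contractions, and $\sum|c_i|\ll L'^2\le2^{2\ell/\lambda}$.

Call the intervals $[qL,(q+1)L)$ \emph{stages}. It follows that the part of the circuit in stage
$q$, restricted to the points $\omega$ whose core blocks in that stage are all light, satisfies
\begin{equation}\label{eq:light}
\kappa\le2^{CL/\lambda}\kappa_{\ell,P,L}(g_{qL}\Delta).
\end{equation}

Next fix stages $q_1\le q_2$. Let $a_*$ be the first low level of stage $q_1$ and $b_*$ the last
low level of stage $q_2$. Let $R'$ be a block of type $(a_*,b_*)$, and put $M=2^{b_*-a_*}$ and
$Y_1=Y(g_{(a_*+b_*)/2}\Delta)$. Note that $Y_1\le4\sqrt{AM}$. In a basis reduced at this middle
level, the first and second coordinates of the lattice points of $R'$ lie in intervals of
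$$
H_1\ll\sqrt{AM}/Y_1\qquad\text{and}\qquad H_2\ll\sqrt{AM}\,Y_1
$$
integers, where $H_1\le H_2$. We show that for each core in $[a_*,b_*]$, the number of clustered
points in $R'$ is at most
\begin{equation}\label{eq:cluster}
2^{CL'/\lambda}A\sqrt M\,(1+Y_1/Y_0).
\end{equation}

Each of the extra points near a clustered point $v$ is divisible by a prime in $(P,P']$. These
primes are distinct, because $2^{\ell+1}<P$. Take a minimal nonempty collection of them whose
product $d$ is at least $\sqrt M$. It has $k\le L'/(\lambda\ell)$ members. There are at most
$2^{CL'/\lambda}$ choices for $k$ and the $k$ offsets $ie+i'e'$. The offsets and the primes
determine $v$ modulo $d$.

If $P'$ is finite, then $d\le P'\sqrt M$, and each choice of offsets contributes at most
$$
\sum_{\sqrt M\le d\le P'\sqrt M}\Bigl(\frac{H_1}d+1\Bigr)\Bigl(\frac{H_2}d+1\Bigr)
\ll A\sqrt M+H_2\log P'+P'\sqrt M.
$$
If $P'=\infty$, fix also the first coordinate of $v$. For at most $k$ of its values, one of the
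$k$ extra points has first coordinate zero. These values contribute at most $kH_2$. For the other
values, each of the primes divides a known nonzero integer of size $2^{O(j_0+L')}$. Since
$j_0,L'\le2^\ell$, there are at most $(C2^\ell)^k$ choices of primes. Each leaves at most
$H_2/\sqrt M+1$ values for the second coordinate, and $H_1(H_2/\sqrt M+1)\ll A\sqrt M$. This proves
\eqref{eq:cluster} in both cases.

Dividing \eqref{eq:cluster} by $A$ bounds the number of heavy blocks in $R'$ for each core. A core
block of stage $q_1$ covers a proportion at most $2^L/M$ of the time interval of $R'$. One of
stage $q_2$ covers at most that proportion of its interval of marks. So the points lying in heavy
blocks of both stages form a proportion at most $2^{CL'/\lambda}M^{-1}(1+Y_1/Y_0)^2$ of $R'$.
Restrict to these points the part of the circuit from stage $q_1$ to stage $q_2$, whose length is
$L''=(q_2-q_1+1)L$. By \eqref{eq:HS} and \eqref{eq:run}, it satisfies
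\begin{equation}\label{eq:heavy}
2^{L''}\kappa\le2^{CL'/\lambda}\chi_{L''}(g_{q_1L}\Delta).
\end{equation}

Finally, classify the points $\omega$ by the first and last stages in which they lie in a heavy
block, with one more class for those lying in none. This writes the circuit as a sum of at most
$L'^2$ operators. Each is a product of factors as in \eqref{eq:light}, at most one factor as in
\eqref{eq:heavy}, and operators $D_i$. Lemma \ref{lem:chi} and \eqref{eq:submult} now give the
claim.

In the weighted case, $w^{B(\omega)}$ is a product of scalar factors, one for each stage. We keep
these in \eqref{eq:light}, which then holds with $\kappa^r$, and we bound them by 1 in
\eqref{eq:heavy}.
\end{proof}

For the other two claims we reduce $K_{a,b}$ to a numerical matrix. A block of type $(a,b)$ is
cut by the tiles of levels $a$ and $b$ into $M_0\times M_0$ \emph{cells}, where $M_0=2^{b-a}$. Let
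$(\sigma_i,t_j)$, for $0\le i,j<M_0$, be their lower left corners, and put
$$
Z_{ij}=z^{\#\left(\cV_P\cap[\sigma_0,\sigma_i)\times[t_0,t_j)\right)}.
$$

\begin{lem}\label{lem:matrix}
If $a$ is low, the norm of $K_{a,b}$ on this block is $O((b-a+1)^2\|Z\|)$.
\end{lem}

\begin{proof}
Let $(\beta_j)$ be the input, and put
$$
c_j(i)=\int z^{\#\left(\cV_P\cap[\sigma_0,\sigma_i)\times[t_j,t)\right)}\,d\beta_j(t).
$$
The norm of the $i$th output is at most
$$
2\max_k\Bigl|\sum_{j<k}Z_{ij}c_j(i)\Bigr|+O(\max_j\|\beta_j\|).
$$
The last term is acceptable, since $\|Z\|\ge\sqrt{M_0}$.

The function $c_j$ has modulus $O(\|\beta_j\|)$. It changes by $O(\vartheta\|\beta_j\|)$ at each of
$O(A)$ marks, so its variation is also $O(\|\beta_j\|)$. For a dyadic interval $D$ of indices with
parent $\hat D$, let $c_{j,D}=c_j(\min D)-c_j(\min\hat D)$, omitting the second term for the full
interval. Then $c_j(i)=\sum_{D\ni i}c_{j,D}$, and $\sum_D|c_{j,D}|\ll\|\beta_j\|$ in each
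generation. Treating each generation separately, we get for any set $S$ of indices
$$
\sum_i\Bigl|\sum_{j\in S}Z_{ij}c_j(i)\Bigr|^2\ll(b-a+1)^2\|Z\|^2\sum_{j\in S}\|\beta_j\|^2.
$$
To finish, write $[0,k)$ as a union of dyadic intervals $S$, at most one of each length, and
apply the Cauchy--Schwarz inequality.
\end{proof}

With the parameters \eqref{eq:params}, and $Y_*$ as in \eqref{eq:run}, call a core block
\emph{good} if
$$
\|Z\|^2\le2^{4\ell/\lambda}M_0(1+Y_*/Y_0)^2,
$$
and \emph{bad} otherwise. Let $[a,b]$ be the core of $[q\ell,(q+1)\ell)$. The levels before $a$ and
after $b$ in this interval form at most two runs. So by \eqref{eq:run} and Lemma
\ref{lem:matrix}, the restriction of $K_{a,b}$ to good blocks has
$2^\ell\kappa\le2^{C\ell/\lambda}\chi_\ell(g_{q\ell}\Delta)$. If the interval has no core, then
$2^\ell\le2\chi_\ell(g_{q\ell}\Delta)$. Hence any $(\ell,P,L)$-circuit, restricted to the points
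whose core blocks are all good, satisfies
\begin{equation}\label{eq:good}
2^L\kappa\le\phi_0(\Delta),\qquad\text{where }[\phi_0]_L\le2^{CL/\lambda},
\end{equation}
and $\phi_0$ is the product of these bounds.

\begin{proof}[Proof of Claim \ref{claim:small}]
Take $\ell=\lambda^2$ and $|\theta|=\vartheta$. The set $\cV_P$ is a union of cosets of a sublattice,
and has density $c_P\in[\frac12,1]$. Count its points in a convex subset of a core block, using a
basis reduced at the low level $a$. This gives
$$
\#\bigl(\cV_P\cap[\sigma_0,\sigma_i)\times[t_0,t_j)\bigr)
=\tfrac12c_P(\sigma_i^2-\sigma_0^2)(t_j-t_0)+O_\lambda(\sqrt A\,Y_0).
$$
So $Z_{ij}=e^{2\pi\sqrt{-1}\,j\xi_i}+O_\lambda(\delta)$, where the $\xi_i$ are monotone and
$|\xi_{i+1}-\xi_i|\asymp A\vartheta/M_0\asymp1/M_0$. By the classical large sieve inequality,
$\|Z\|^2\ll M_0$ when $\delta$ is small enough. Choose $\vartheta_0$ so that $Y_0\ge4$. Then every
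core block is good, and \eqref{eq:good} applies.
\end{proof}

For Claim \ref{claim:fixed} we show that bad blocks are rare. Seen from a random lattice point,
$\cV_P$ is obtained from $\Z^2$ by deleting, for each prime $p\le P$, an independent uniform residue
class $\xi_p$ modulo $p$ (compare \cite{Ma}). We say that the remaining points \emph{survive}. A
\emph{piece} is the intersection of $\Z^2$ with a convex set. An \emph{array of side} $H$ is a set
$\{v+ie+i'e'\colon0\le i,i'\le H\}$, where $e,e'$ is a basis.

\begin{lem}\label{lem:random}
Fix $K,D,\eta>0$. Let $\zeta$ be a function of modulus 1 on $\Z^2$. Suppose that
$S=\{\zeta\ne1\}$ is a union of at most $K$ pieces in $[-M^2,M^2]^2$, that one of them contains an
array of side $M^\eta$, and that $|\zeta-1|\ge1/K$ on $S$. If $M$ is large and $P\ge M^5$, then
$$
\Bigl|\E\prod_{v\text{ surviving}}\zeta(v)\Bigr|\le M^{-D}.
$$
\end{lem}

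\begin{proof}
Constants here may depend on $K$, $D$ and $\eta$. Each piece $U$ has integer affine coordinates,
with linear coefficients $O(M^2)$, in which it lies in a box of $H_1(U)\times H_2(U)$ points, where
$H_1\le H_2$ and $H_1H_2\ll|U|$. This is clear if $U$ is collinear. Otherwise its convex hull has
area at most $|U|$ by Pick's formula. We then take a basis realizing the successive minima of the
difference body, and use Minkowski's second theorem.

Let $U$ be the piece maximizing $H_1^{8/\eta}H_2$, and write $H_1,H_2$ for its dimensions.
Comparison with the piece containing the array gives $H_1\gg M^{\eta/2}$. Call a piece $U'$
\emph{thin} if $H_1(U')\le\delta H_1$, for a small constant $\delta$. All other pieces have
$H_2(U')\ll H_2$. A thin piece is covered by at most $\delta H_1$ lines on which its first
coordinate is constant, and a line contains at most $H_2$ points of $U$. So the set $U_0$ of points
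of $U$ on none of these lines has $|U_0|\ge0.99|U|$.

Let $\Pi=H_2\sqrt{H_1}$, and let $\mathcal P$ be the set of primes in $(\Pi,2\Pi]$. Suppose that
$v\in U_0$ is congruent modulo $p$ to another point of $S$. Then $p$ divides one of $O(H_2)$ nonzero
integers of size $M^{O(1)}$ determined by $v$. These are the differences of first coordinates for
thin pieces, and of either coordinate for the other pieces. So for all but $O(H_2)$ primes
$p\in\mathcal P$, the point $v$ is \emph{isolated}: it is alone in its class in $S$. Note that
$|\mathcal P|\gg\Pi/\log M$. Also, $S$ meets only $O(H_1p+H_2^2)=o(p^2)$ classes modulo
$p\in\mathcal P$.

Reveal $\xi_p$ for $p\notin\mathcal P$. The primes $p\le H_2$ delete at most
$$
\sum_{p\le H_2}\bigl(|U|p^{-2}+O(H_2/p)\bigr)\le0.47|U|
$$
points of $U$. Each larger prime deletes at most one, and the total has mean $O(H_1)$. By
Chernoff's bound we may discard an event of probability $O(M^{-D-1})$ and assume that the set
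$U_1$ of undeleted points of $U_0$ has $|U_1|\ge|U|/2$.

For $p\in\mathcal P$, generate $\xi_p$ by picking two independent classes $\xi_p',\xi_p''$ and then
tossing a coin to choose one of them. Call $p$ \emph{useful} if $\xi_p'$ contains an isolated point
$v_p\in U_1$ and $\xi_p''$ misses $S$. These events are independent, and their probabilities sum to
$\gg|U||\mathcal P|/\Pi^2\gg\sqrt{H_1}/\log M$. Discarding another event as above, we may assume
that there are at least $M^{\eta/5}$ useful primes.

Similarly, we may assume that at most $\sqrt{H_1}$ of the classes $\xi_p',\xi_p''$ meet $U$, since
the expected number is $O(\sqrt{H_1}/\log M)$. Given which classes meet $U$, they do so in
independent uniform points. The probability that $k$ of these points repeat earlier ones is at most
$(H_1/|U|)^k$, which is $O(M^{-D-1})$ for a suitable constant $k$. So we may assume that for all but
$2k$ useful primes, $v_p$ lies in none of the other classes.

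The coin of each of these primes decides whether $v_p$ survives, and affects no other point of
$S$. Averaging over it gives a factor $(1+\zeta(v_p))/2$, whose modulus is bounded away from 1.
The lemma follows.
\end{proof}

From here on $A=1$, $Y_0=4$, $M=2^\ell$ and $Q=\prod_{p\le P}p$.

\begin{lem}\label{lem:bad}
Fix $\theta\notin\Z$, $\lambda$ and $D$. For large $\ell$ there is a set
$\mathcal R\subset(\Z/Q)^2$ of density at most $M^{-D}$ with the following property. Suppose that,
in some basis, all lattice points of a bad core block lie in $v+[-M^2,M^2]^2$, where $v\in\Z^2$.
Then $v\bmod Q$ lies in $\mathcal R$.
\end{lem}

\begin{proof}
The \emph{pattern} of the block records $M_0$ and, for each integer point $y\in[-M^2,M^2]^2$, the
cell containing $v+y$, if there is one. It is determined by the signs of $l_1(y)-i$ and
$l_2(y)-jl_3(y)$ for $0\le i,j\le M_0$, where $l_1,l_2,l_3$ are affine forms. These are $O(M^5)$
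affine functions of nine coefficients, so there are $M^{O(1)}$ patterns. The matrix $Z$ depends
only on the pattern and on $v\bmod Q$.

Fix a pattern. Let $E\ge1$ be the least integer such that every rectangle of $\rho\times\rho'$
cells with $\rho\rho'\ge EM_0$ contains an array of side $M^{1/\lambda}$. Such a rectangle has area
$\rho\rho'/M_0$, and becomes a square at some real level in $[a,b]$. The lattice at that level has a
basis of length $O(Y_*)$. So \eqref{eq:bilip} gives $E\ll M^{2/\lambda}Y_*^2$ for every block with
this pattern. For large $\ell$, a bad block therefore has $\|Z\|^2>M^{1/\lambda}EM_0$.

We bound the probability of this, for uniform $v\bmod Q$, by the moment method. Fix $k$, and allow
constants to depend on it. We have
$$
\operatorname{tr}(ZZ^*)^k=\sum_{i_1,j_1,\dots,i_k,j_k}\ \prod_{q=1}^kZ_{i_qj_q}\overline{Z_{i_{q+1}j_q}},
\qquad i_{k+1}=i_1.
$$
Each term is the product of $z^{V(y)}$ over the surviving points $y$, where $V$ vanishes outside
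the block and takes the value
$$
\sum_q(\mathbf 1_{\{i<i_q\}}-\mathbf 1_{\{i<i_{q+1}\}})\mathbf 1_{\{j<j_q\}}
$$
on the cell $(i,j)$. The indices cut the block into at most $(k+1)^2$ rectangles. The function $V$
is constant on each, and vanishes on the outer ones.

Sort the $i_q$, and let $\rho_1\ge\dots\ge\rho_{k-1}\ge0$ be the gaps between them. Define
$\rho'_1\ge\dots\ge\rho'_{k-1}$ from the $j_q$ in the same way. Suppose that
$\rho_q\rho'_{k-q}\ge EM_0$ for some $q$. Cut the row indices at their $q$ largest gaps and the column
indices at their $k-q$ largest gaps. This produces $k+2$ groups. The closed walk
$i_1,j_1,i_2,\dots$ visits them all in $2k$ steps, so it uses at least $k+1$ distinct edges between
groups, and uses some edge exactly once.

For this row group and column group, the alternating sum of $V$ over the four diagonally adjacent
rectangles is $\pm1$. Since $z\ne1$, we have $z^V\ne1$ on one of them. That rectangle is not an outer
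one, so it has at least $EM_0$ cells. By Lemma \ref{lem:random}, such a term has expectation at most
$M^{-2k}$ in modulus.

In the other terms, each pair $(\rho_q,\rho'_{k-q})$ takes one of $O(EM_0\log M)$ values. Hence
$$
\E\|Z\|^{2k}\ll M_0^2(EM_0\log M)^{k-1}\ll M(EM_0\log M)^k.
$$
By Markov's inequality, the probability in question is $O(M^{1-k/\lambda}\log^kM)$. Take $k$ large
and sum over the patterns.
\end{proof}

The last lemma is a version of the large deviation bound for random walks on expanders \cite{Gi}.

\begin{lem}\label{lem:dev}
Let $\cB\subset X_Q$, and suppose that $\cB^+=\bigcup_{\|g\|\le2}g\cB$ has measure at most $2^{-L}$.
Then for every $k\ge1$,
$$
\int2^{L\,\#\{1\le q\le k\colon g_{qL}y\in\cB\}}\,d\nu(y)\le(CL)^k.
$$
\end{lem}

\begin{proof}
Let $\mathcal AH(y)$ be the average of $H(gy)$ against the probability measure on $SL_2(\R)$
proportional to $\|g\|^{-10}dg$, where $\|g\|$ is the Euclidean operator norm. The operator
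$\mathcal A$ is self-adjoint and its range is $SO(2)$-invariant. For $H\ge0$ we have
$\mathcal AH(gy)\le\|g\|^{10}\mathcal AH(y)$. Put $\phi=1+C2^L\mathcal A\mathbf 1_{\cB^+}$. Then
$\phi\ge2^L$ on $\cB$, $\|\phi\|_1\ll1$ and $\|\phi\|_\infty\ll2^L$.

Let $H_k(y)=\int_0^1\prod_{q=1}^k\phi(g_{qL}n_sy)\,ds$. Averaging over intervals of length $4^{-L}$
in $s$ gives
$$
H_k(y)\ll\int_{-1}^1(\phi H_{k-1})(g_Ln_sy)\,ds.
$$
Conjugation by $g_L$ keeps bounded lower triangular matrices bounded. So if $H\ge0$ and
$H(gy)\le\|g\|^{20}H(y)$, then $\int_{-1}^1H(g_Ln_sy)\,ds\ll\mathcal A(H\circ g_L)(y)$. By induction,
$H_k\le C^k\mathcal L^k1$, where $\mathcal LH=\mathcal A((\phi H)\circ g_L)$.

Split $\phi H$ into its mean and a function of mean zero. By (F2), the norm of $\mathcal L$ on the
$SO(2)$-invariant functions in $L^2(\phi\,d\nu)$ is at most
$\|\phi\|_1+CL2^{-L}\|\phi\|_\infty\ll L$. The integral in the statement is at most $\int H_k\,d\nu$,
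so the lemma follows.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:fixed}]
Fix $\theta$ and $\lambda$, and let $\ell$ be large. Form the weights from the bad blocks for
$\cV_P$, with $\ell_0=\ell$ and $L_0=L$. Put $\ell_1=2^{\ell/(2\lambda)}$ and
$\ell_2=2^{\ell_1/(2\lambda)}$, and define $P_i,L_i$ from $\ell_i$ by \eqref{eq:params}. Set
$$
\gamma_0=\gamma_\lambda(\ell)+1/\lambda,\qquad r=2^{-\gamma_0L/2},\qquad r'=2^{L/2}.
$$
We estimate the weighted $(\ell_2,P_2,L_2)$-circuits on the circles $|w|=r$ and $|w|=r'$.

For an $(\ell,P,L)$-circuit we have $G^w=wG+(1-w)G^0$, where $G^0$ is the restriction to points
whose core blocks are all good. By \eqref{eq:good} and the choice of $r$, we get
$\gamma^r(\ell,P,L)\le C/\lambda$. Two applications of Claim \ref{claim:primes} give
\begin{equation}\label{eq:inner}
\gamma^r(\ell_2,P_2,L_2)\le C/\lambda.
\end{equation}

For the outer circle, let $\cB(\rho)$ be the set of $(\Delta,\xi)\in X_Q$ such that, in some basis
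of $\Delta$ of Euclidean length at most $\rho$, a lattice point within distance $\rho$ of $\xi$ has
coordinates in $\mathcal R$. A lattice has $O(\rho^4)$ such bases, so
$\nu(\cB(\rho))\ll\rho^6M^{-D}$. Also $g\cB(\rho)\subset\cB(\|g\|\rho)$. With $D=14\lambda^2$, Lemma
\ref{lem:dev} applies to $\cB(4^L)$. By Lemma \ref{lem:bad} and \eqref{eq:bilip}, if
$[qL,(q+1)L)$ contributes to $B(\omega)$, then $g_{qL}(\Delta,\pi(\omega))\in\cB(C2^L)$.

For $0\le a\le b<L_2$, let $\phi_{a,b}(g_a\Delta)$ equal $\kappa^{r'}_{\ell_2,P_2,L_2}(\Delta)$ if
$a$ and $b$ are the first and last low levels of $\Delta$ in $[0,L_2)$, and 0 otherwise. Put
$$
H(y)=2^{L\,\#\{q\colon a\le qL\le b,\ g_{qL-a}y\in\cB(4^L)\}}.
$$
The map $g_a\pi$ takes a tile of level $a$ to a set of bounded diameter, and $Y(g_a\Delta)\le4$. So
the uniform probability measure on the tile projects to a measure of density $O(Q^2)$ with respect
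to the probability measure $d\xi$ on $\R^2/Qg_a\Delta$. By \eqref{eq:HS},
$$
\phi_{a,b}(\Delta')\le C^{L_2/\ell_2}2^LQ^2\int H(g\Delta',\xi)\,d\xi.
$$
Here we may take any $g=pn_s$ with $|s|\le4^{a-b}$ and $p$ lower triangular of norm at most 2,
because $g_jgg_{-j}$ is then bounded for $0\le j\le b-a$.

Only lattices $\Delta$ with $Y(\Delta)\le8$ contribute to the supremum defining
$[\phi_{a,b}]_{b-a}$, and $u=1$ at the final level. For these lattices, $pn_s\Delta$ has bounded
density with respect to $\mu$ as $p$ and $s\in[0,1]$ vary. Lemma \ref{lem:dev} therefore gives
$$
[\phi_{a,b}]_{b-a}\le C^{L_2/\ell_2}2^LQ^2(CL)^{L_2/L}\le2^{CL_2/\lambda},
$$
since $\log Q\ll2^{\lambda\ell}=o(L_2)$. Summing over $a$ and $b$, and using \eqref{eq:submult} and
Lemma \ref{lem:chi}, we get
\begin{equation}\label{eq:outer}
\gamma^{r'}(\ell_2,P_2,L_2)\le1+C/\lambda.
\end{equation}

Now $G^w$ is a polynomial in $w$ with $G^1=G$. Hadamard's three circles theorem gives
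$$
\kappa(G)\le\Bigl(\max_{|w|=r}\kappa(G^w)\Bigr)^{1/(1+\gamma_0)}
\Bigl(\max_{|w|=r'}\kappa(G^w)\Bigr)^{\gamma_0/(1+\gamma_0)}.
$$
By H\"older's inequality, \eqref{eq:inner} and \eqref{eq:outer},
$$
\gamma_\lambda(\ell_2)\le\frac{\gamma_\lambda(\ell)}{1+\gamma_\lambda(\ell)}+\frac C\lambda.
$$
So $\gamma_*=\liminf_\ell\gamma_\lambda(\ell)$ is finite and satisfies
$\gamma_*^2/(1+\gamma_*)\le C/\lambda$. Hence $\gamma_*\le C/\sqrt\lambda$.
\end{proof}

\end{document}
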